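# One-dimensional random field Kac's model: a short proof of the localization of the phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassandro, Orlandi, Picco and Vares proved that, in the one-dimensional random field Kac model with two mean field phases, the field determines a random interval around the origin on which a prescribed phase is present with overwhelming Gibbs probability. We give a short, self-contained proof of their theorem. The free energies of the phases are compared through a Lipschitz extension of the Hamiltonian, which replaces the cluster expansion. The interval is read off from the ground state of an auxiliary Ising chain, and the wrong phase is excluded by reversing a single droplet.

**Key Words and Phrases:** phase transition, random field, Kac potential, Lipschitz extension, random walk.

## 1 Introduction

We study an Ising chain whose spins interact through a ferromagnetic Kac potential of range $\gamma^{-1}$ and feel a field of independent symmetric signs. Such potentials go back to Kac, Uhlenbeck and Hemmer [8] and to Lebowitz and Penrose [9]. Without the field, the typical one-dimensional profiles were described in [4]: they stay in one of the two mean field phases over distances exponentially large in $\gamma^{-1}$.

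The random field shortens these distances. A change of phase costs a free energy $\mathcal F^*/\gamma$, and the fluctuations of the field can pay for it over $\gamma^{-2}$ sites. Cassandro, Orlandi and Picco [1] identified this scale up to logarithms. Cassandro, Orlandi, Picco and Vares [3] then located the phases as functions of the field. Building on [3], Orlandi and Picco [13] showed that the changes of phase converge in law to the extrema of Brownian motion studied by Neveu and Pitman [12]. For the nearest neighbor chain at strong coupling, the same picture was predicted in [6] and established in [5].

Here we reprove the main result of [3], its Theorem 2.1. We know of no earlier proof other than the original one.

The main difficulty is to compare the free energies of the two phases over $\gamma^{-2}$ sites with an error much smaller than $\gamma^{-1}$. As in [1] and [3], we use concentration of measure and the symmetry $h\to-h$, so we need the response of a restricted partition function to the reversal of one field variable. In [3] this requires an analysis of canonical measures and a cluster expansion. We observe instead that, on configurations close to a phase, the Hamiltonian is a linear function plus a function with a small Lipschitz constant. We extend the latter to all configurations by McShane's formula [11]. In the extended system every spin feels almost the mean field value, whatever the other spins do. The response is then immediate, and the stability of the phase shows that the extension hardly changes the partition function. Lipschitz extension in the disorder variables is a familiar device (see for instance [14]); here it is applied to the spins.

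There are two further simplifications. First, we define the intervals by the ground state of an auxiliary chain, as suggested by the variational picture of [6] and [13]. All the nondegeneracy we need then follows from one gambler's ruin computation, which uses the reflected walks of [5] and the duality of [15]. Second, we reverse only one droplet of the wrong phase, so there is no sum over the number of changes of phase, and no theory of minimizers of the free energy functional. The coarse graining and the decoupling at blocks close to a phase are the classical ones of [9], [4] and [1].

Section 2 contains the model and the theorem. Section 3 constructs the interval. Section 4 gives the estimates on partition functions, and Section 5 proves the theorem. Two results stated in Section 4 are proved afterwards: a lemma on the functional in Section 6, and the comparison of the phases in Section 7.

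## 2 Description of the model and main result

Let $h_i$, $i\in\mathbb Z$, be independent with $\mathbb P[h_i=\pm1]=1/2$. Let $J=\mathbf 1_{[-1/2,1/2]}$ and $J_\gamma(i)=\gamma J(\gamma i)$, where $N=\gamma^{-1}$ is a power of $2$. For $\theta>0$ the Hamiltonian of the spins $\sigma_i=\pm1$ is
$$H(\sigma)=-\frac12\sum_{i,j}J_\gamma(i-j)\sigma_i\sigma_j-\theta\sum_ih_i\sigma_i ,$$
and $\mu$ is its infinite volume Gibbs measure at inverse temperature $\beta$. The site $i$ has position $\gamma i$ in the *macroscopic scale* and $\gamma^2i$ in the *Brownian scale*. Intervals are open on the left and closed on the right. An interval of sites $\Lambda$ corresponds to intervals $\gamma\Lambda$ and $\gamma^2\Lambda$ in these two scales.

**The phases.** Put $\mathcal I(m)=\frac{1+m}2\log\frac{1+m}2+\frac{1-m}2\log\frac{1-m}2$ and
$$f_{\beta,\theta}(m_1,m_2)=-\frac{(m_1+m_2)^2}8-\frac\theta2(m_1-m_2)+\frac{\mathcal I(m_1)+\mathcal I(m_2)}{2\beta},$$
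$$q(y)=\tfrac12\tanh\beta(y+\theta)+\tfrac12\tanh\beta(y-\theta),\qquad T(m_1,m_2)=(-m_2,-m_1).$$
As in [3], we assume that there are $\tilde m=q(\tilde m)>0$ and $\kappa>0$ such that, with $m_\beta=(\tanh\beta(\tilde m+\theta),\tanh\beta(\tilde m-\theta))$,
$$f_{\beta,\theta}(m)-f_{\beta,\theta}(m_\beta)\ge\kappa\min\{\|m-m_\beta\|_1^2,\|m-Tm_\beta\|_1^2\},\qquad m\in[-1,1]^2.\tag{2.1}$$
We call $m_\beta$ the $+$ phase and $Tm_\beta$ the $-$ phase.

For $m\in[-1,1]$ let $f(m)=\min\{f_{\beta,\theta}(m_1,m_2):m_1+m_2=2m\}$. This function is even and Hölder continuous of exponent $1/2$, and $\psi(m)=f(m)+m^2/2$ is convex. A Lagrange multiplier gives $\psi'=q^{-1}$, so $f''(\tilde m)=1/q'(\tilde m)-1$. Hence (2.1) implies
$$f(m)-f(\tilde m)\ge4\kappa(|m|-\tilde m)^2,\qquad 0<q'(\tilde m)<1.\tag{2.2}$$

The excess free energy of a profile $m:\mathbb R\to[-1,1]$ is
$$\mathcal F(m)=\int[f(m(t))-f(\tilde m)]\,dt+\frac14\iint J(t-t')[m(t)-m(t')]^2\,dt\,dt'.$$
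Let $\mathcal F^*$ be its infimum over profiles equal to $-\tilde m$ near $-\infty$ and to $\tilde m$ near $+\infty$. A step profile gives $\mathcal F^*\le1/4$, and Lemma 4.3 gives $\mathcal F^*>0$. This is the constant of [3], as one sees by minimizing the two-component functional used there over $m_1-m_2$ and truncating the optimal profile of [2]. Finally set
$$V=\frac1\beta\log\frac{\cosh\beta(\tilde m+\theta)}{\cosh\beta(\tilde m-\theta)},\qquad C_1=\frac2{P[\mathcal N>4\mathcal F^*/V]},$$
where $\mathcal N$ is a standard Gaussian.

**Block spins.** Let $\delta^*<1$ be such that $n=\delta^*/\gamma$ is an even integer. Put
$$A(x)=\{(x-1)n+1,\dots,xn\},\qquad S(x)=\sum_{i\in A(x)}h_i.$$
Let $D(x)$ be the last $|S(x)|/2$ sites of $A(x)$ at which $h_i=\operatorname{sgn}S(x)$. Let $B^\pm(x)$ be the sites of $A(x)$ where the field is $\pm1$ once it has been reversed on $D(x)$. Each of these two sets has $n/2$ sites, and $m^{\delta^*}(x,\sigma)$ is the pair of averages of $\sigma$ over $B^+(x)$ and $B^-(x)$.

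For $\ell\in\mathbb Z$, split the macroscopic interval $(\ell-1,\ell]$ into intervals of length $\delta$. We set $\eta^{\delta,\zeta_4}(\ell)=1$ if, in each of them, the average over $x$ of $\|m^{\delta^*}(x,\sigma)-m_\beta\|_1$ is at most $\zeta_4$. We set $\eta^{\delta,\zeta_4}(\ell)=-1$ if the same holds with $Tm_\beta$, and $\eta^{\delta,\zeta_4}(\ell)=0$ otherwise.

Let $\mathbb E_{x,m}$ be the uniform average over the configurations in $A(x)$ with block spin $m$, and let $m_\beta^{\delta^*}$ be a possible block spin closest to $m_\beta$. Define
$$\mathcal G_x(m)=-\frac1\beta\log\mathbb E_{x,m}\exp\Big(2\beta\theta\operatorname{sgn}S(x)\sum_{i\in D(x)}\sigma_i\Big),$$
$$X(x)=\big[\mathcal G_x(Tm_\beta^{\delta^*})-\mathcal G_x(m_\beta^{\delta^*})\big]\,\mathbf 1_{\{|S(x)|/n\le(2/n)^{1/4}\}}.$$
The *cell* $\alpha\in\mathbb Z$ is the interval $(\epsilon(\alpha-1),\epsilon\alpha]$ of the Brownian scale. We let $\chi(\alpha)=\gamma\sum X(x)$, the sum being over the blocks $A(x)$ in that cell. As in [3], we avoid rounding by assuming that $1/\delta$, $\delta/\delta^*$ and $\epsilon/(\gamma\delta^*)$ are integers.

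**Theorem 2.1.** *Assume (2.1). There is $\zeta_0=\zeta_0(\beta,\theta)>0$ with the following property. Let $\gamma$, $\delta^*<1$, $\zeta_4$ and a number $g\ge1$ satisfy*
$$g^{38}\le\delta^*/\gamma,\qquad \kappa^{-1/3}g^{-1/6}<\zeta_4\le\zeta_0,\tag{2.3}$$
*and put $\epsilon=(5/g)^4$, $\delta=g^{-1/2}/5$, $Q=\exp(\log g/\log\log g)$, $\rho=g^{-1/2}$.*

*Then one can construct a macroscopic interval $I$ and a sign $\tau$, as functions of the variables $\chi(\alpha)$ with cells in $[-Q,Q]$, and an event $\Omega_{\gamma,\delta^*}$ with $\mathbb P[\Omega_{\gamma,\delta^*}]\ge1-g^{-1/4}$, such that the following hold. On $\Omega_{\gamma,\delta^*}$ we have $0\in I$, the sign $\tau$ is that of $\sum\chi(\alpha)$ over the cells in $\gamma I$, and*
$$\mu\big[\eta^{\delta,\zeta_4}(\ell)=\tau\ \ \forall\ell\in I\cap\mathbb Z\big]\ge1-e^{-\beta/(\gamma g)}.\tag{2.4}$$
*On the same event, every interval $I'\supseteq I$ with $|I'\setminus I|\ge2\rho/\gamma$ satisfies*
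$$\mu\big[\eta^{\delta,\zeta_4}(\ell)=\tau\ \ \forall\ell\in I'\cap\mathbb Z\big]\le e^{-\beta/(\gamma g)}.\tag{2.5}$$
*For all $x>0$,*
$$\mathbb P[\Omega_{\gamma,\delta^*},\,\gamma|I|>x]\le4e^{-x/(2C_1)},\qquad \mathbb P[\Omega_{\gamma,\delta^*},\,\gamma|I|<x]\le2e^{-(\mathcal F^*)^2/(16xV^2)}.\tag{2.6}$$

**Remark (comparison with [3]).** There $g=g(\delta^*/\gamma)$ for a function with $g^{38}(x)/x\to0$. The first condition in (2.3) therefore holds for $\gamma/\delta^*$ small, and it is listed among the hypotheses in Section 5 of [3]. The bounds of [3] follow from ours for every value of its parameter $a>0$, because
$$g^{-1/4}\le g^{-a/(4(2+a))},\qquad g^{-1/2}\le(5/g)^{1/(2+a)},$$
and the constants in (2.6) are better. We do not need the upper bound on $(\delta^*)^2/\gamma$ imposed there for the cluster expansion.

**Remark (two misprints).** We have corrected two misprints of the arXiv version of [3]. The two terms of $X(x)$ appear there in the opposite order, which would select the phase opposed to the field; the order does not affect measurability. Also, $V$ stands there for the asymptotic standard deviation of $X(x)/\sqrt n$, but the printed formula is $2\beta$ times that quantity. Lemma 3.1 gives the correct value, which is our $V$.

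**Conventions.** By (2.3), a small $\zeta_0$ makes $g$ as large as we wish, and $Q\le g\le N^{1/38}$. All statements below are for large $g$. The constants $c,C>0$ and those in $O(\cdot)$ depend only on $\beta,\theta$. We write $a\ll b$ if $a/b\to0$ uniformly as $g\to\infty$.

We use the inequalities of Hoeffding and McDiarmid [7], [10] in the following form. If $M_0=0,M_1,\dots,M_k$ is a martingale whose increments lie, given the past, in intervals of length $a$, then
$$P\big[\max_jM_j\ge y\big]\le e^{-2y^2/(ka^2)}.\tag{2.7}$$
The same bound holds for $P[F-EF\ge y]$ if $F$ is a function of $k$ independent variables that changes by at most $a$ when one of them is changed.

In particular, suppose that the conditional mean of each spin $\sigma_i$, given all the others, always lies in $[\pi_i^-,\pi_i^+]$. Revealing the spins of a finite set $\Lambda$ one at a time, we get for any signs $\varepsilon_i$
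$$P\Big[\sum_{i\in\Lambda}\varepsilon_i\sigma_i\ge\sum_{i\in\Lambda}\max_\pm(\varepsilon_i\pi_i^\pm)+y\Big]\le e^{-y^2/(2|\Lambda|)}.\tag{2.8}$$

## 3 Probabilistic estimates

In this section intervals are in the Brownian scale. Let $W(\Delta)=\gamma V\sum_{i:\gamma^2i\in\Delta}h_i$. If $\Delta$ is a union of cells, let $Y(\Delta)$ be the sum of their variables $\chi(\alpha)$. Write $\bar\Delta$ for the smallest union of cells containing $\Delta$. We first show that $Y$ is close to the simple random walk $W$.

**Lemma 3.1.** *$X(x)$ is an odd function of $S(x)$, and $\mathbb E[(X(x)-VS(x))^2]\le C$.*

*Proof.* Suppose $0<S\le2^{1/4}n^{3/4}$ and put $d=S/2$. Under $\mathbb E_{x,m}$ the spins of $D(x)$ are $d\le n/4$ draws without replacement from $n/2$ spins of mean $m_2$. Each draw has conditional mean $m_2+O(d/n)$, so
$$-\beta\mathcal G_x(m)=d\log(\cosh2\beta\theta+m_2\sinh2\beta\theta)+O(d^2/n).$$
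The logarithm equals $\beta V$ at $m=m_\beta$ and $-\beta V$ at $m=Tm_\beta$. Hence $X=VS+O(S^2/n)$. Reversing the spins and exchanging $B^+$ with $B^-$ shows that $X$ is odd. For $|S|>2^{1/4}n^{3/4}$ we have $|X-VS|\le V|S|^3n^{-3/2}$. We conclude with $\mathbb ES^4\le3n^2$ and $\mathbb ES^6\le15n^3$. ∎

Put $p=2/C_1=P[\mathcal N>4\mathcal F^*/V]$. By the central limit theorem,
$$\mathbb P\big[\pm W((j,j+1])>3\mathcal F^*\big]\ge p,\qquad j\in\mathbb Z.\tag{3.1}$$

**Lemma 3.2.** *There is an event $\Omega_1$ with $\mathbb P[\Omega_1^c]\le g^{-4}$ on which, for all intervals $\Delta\subset[-Q,Q]$:*

*(a) $|W(\Delta)|\le\sqrt{|\Delta|\vee\epsilon}\,\log g$;*

*(b) $|Y(\Delta)-W(\Delta)|\le1/g$ if $\Delta$ is a union of cells;*

*(c) if $|\Delta|\ge Q/10$, then $\Delta$ contains an interval on which $W>3\mathcal F^*$ and one on which $W<-3\mathcal F^*$.*

*Proof.* For $t\in\epsilon\mathbb Z\cap[-2Q,Q]$ and $1\le k\le3Q/\epsilon$, (2.7) gives
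$$\max_{t\le t'\le t+k\epsilon}|W((t,t'])|\le\tfrac14\sqrt{k\epsilon}\,\log g,$$
except with total probability $C(Q/\epsilon)^2e^{-c\log^2g}$. Every $\Delta$ is a difference of two such intervals with $k\epsilon\le3(|\Delta|\vee\epsilon)$, which proves (a).

By Lemma 3.1 and Kolmogorov's maximal inequality, (b) fails with probability at most $CQg^2/n\le Cg^{-35}$. By (3.1), (c) fails with probability at most $CQ(1-p)^{Q/10-2}$, and $Q\ge\log^2g$. ∎

Fix a multiple $r$ of $\epsilon$ in $[g^{-2/3},2g^{-2/3}]$, and put $w=g^{-3/10}$. On $\Omega_1$, whenever $\bar\Delta\subset[-Q,Q]$,
$$|Y(\bar\Delta)-W(\Delta)|\le2/g,\qquad |Y(\bar\Delta)|\le w\ \text{ if }|\bar\Delta|\le10r.\tag{3.2}$$

**The auxiliary chain.** For signs $\mathbf s=(\mathbf s_\alpha)$ indexed by the cells in $[-Q,Q]$, define
$$\Phi(\mathbf s)=\frac12\sum_\alpha\mathbf s_\alpha\chi(\alpha)-\mathcal F^*\,\#\{\alpha:\mathbf s_\alpha\ne\mathbf s_{\alpha+1}\}.$$
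Let $\mathbf s^*$ be the lexicographically first maximizer. A *run* is a maximal interval on which $\mathbf s^*$ is constant. If $(u,v]$ is the run containing the cell $0$, we set
$$I=\gamma^{-1}(u+3r,\,v-3r],\qquad\tau=\mathbf s^*_0.\tag{3.3}$$
This pair has the measurability required in Theorem 2.1.

Define the gap
$$G(\alpha)=\max_{\mathbf s_\alpha=1}\Phi(\mathbf s)-\max_{\mathbf s_\alpha=-1}\Phi(\mathbf s).$$
Any $\mathbf s$ that differs from $\mathbf s^*$ at $\alpha$ satisfies $\Phi(\mathbf s^*)-\Phi(\mathbf s)\ge|G(\alpha)|$.

**Lemma 3.3.** *If $|\epsilon\alpha|\le Q/2$ and $y\ge1/g$, then $\mathbb P[|G(\alpha)|\le y]\le Cy$.*

*Proof.* Maximizing separately on the two sides of $\alpha$ gives $G(\alpha)=\mathcal L_\alpha+\chi(\alpha)+\mathcal R_\alpha$. Here $\mathcal L_\alpha$ depends only on the cells to the left of $\alpha$, and $\mathcal R_\alpha$ only on those to the right. Maximizing over $\mathbf s_{\alpha+1}$ shows that $\mathcal R_\alpha$ is the point of $[-\mathcal F^*,\mathcal F^*]$ nearest to $\chi(\alpha+1)+\mathcal R_{\alpha+1}$. At the last cell $\mathcal R=0$.

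Fix $a\in(-\mathcal F^*,\mathcal F^*]$. The recursion says that $\mathcal R_\alpha\ge a$ if and only if $\mathcal R_{\alpha+1}\ge a-\chi(\alpha+1)$. Iterate it until the walk $M_k=\chi(\alpha+1)+\dots+\chi(\alpha+k)$ leaves $[a-\mathcal F^*,a+\mathcal F^*)$. An exit upwards gives $\mathcal R_\alpha\ge a$, and an exit downwards gives $\mathcal R_\alpha<a$. On $\Omega_1$ the exit occurs before the cells run out, by Lemma 3.2(c) and (3.2).

Stop the walk at the exit or at the last cell. The stopped value $M$ has mean zero, and
$$\big|M-(a-\mathcal F^*)-2\mathcal F^*\mathbf 1_{\{\mathcal R_\alpha\ge a\}}\big|\le\max|\chi|+2\mathcal F^*\mathbf 1_{\Omega_1^c}.$$
On $\Omega_1$ we have $\max|\chi|\le2/g$. Since $\mathbb E\chi^2\le C\epsilon$, the Cauchy–Schwarz inequality gives $\mathbb E[\max|\chi|;\Omega_1^c]\le C\sqrt Q\,g^{-2}$. Therefore
$$\mathbb P[\mathcal R_\alpha\ge a]=\frac{\mathcal F^*-a}{2\mathcal F^*}+O(1/g).$$
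So $\mathcal R_\alpha$ falls in any given interval of length $2y$ with probability at most $Cy$. It is independent of $\mathcal L_\alpha+\chi(\alpha)$, and the lemma follows. ∎

Call $\alpha$ *marked* if $\epsilon\alpha\in r\mathbb Z\cap[-Q/2,Q/2]$. Let $\Omega_2$ be the event that $|G(0)|>w$ and that $|G(\alpha)|>6/g$ for all marked $\alpha$. By Lemma 3.3,
$$\mathbb P[\Omega_2^c]\le Cw+CQ/(rg)\le\tfrac12g^{-1/4}.\tag{3.4}$$

If $\bar\Delta$ lies in a run, let $\nu(\Delta)\in\{0,1,2\}$ be the number of endpoints that $\bar\Delta$ shares with that run.

**Proposition 3.4.** *On $\Omega_1\cap\Omega_2$ the following hold.*

*(a) Every interval $\Delta$ inside a run of sign $s$ satisfies $sW(\Delta)\ge-3\mathcal F^*$. Every run is shorter than $Q/10$.*

*(b) Let $(u,v]\subset[-Q/2,Q/2]$ be a run of sign $s$. Then $sY((u,v])\ge2\mathcal F^*$ and $v-u>10r$. Every interval $\Delta\subset(u,v]$ that meets $(u+2r,v-2r]$ satisfies*
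$$sW(\Delta)+2\mathcal F^*(1-\nu(\Delta))\ge4/g.\tag{3.5}$$

*(c) The run containing the cell $0$ contains $(-4r,4r]$.*

*Proof.* Reversing $\mathbf s^*$ on $\bar\Delta$ lowers $\Phi$ by a nonnegative amount. This amount is at most $sY(\bar\Delta)+2\mathcal F^*$, so (a) follows from (3.2) and Lemma 3.2(c).

For a run in $[-Q/2,Q/2]$ the amount is exactly
$$sY(\bar\Delta)+2\mathcal F^*(1-\nu(\Delta)).\tag{3.6}$$
Taking $\Delta=(u,v]$ gives $sY((u,v])\ge2\mathcal F^*$, and then $v-u>10r$ by (3.2). Now let $\Delta$ meet $(u+2r,v-2r]$. If $|\bar\Delta|\ge r$, then $\bar\Delta$ contains a marked cell and (3.6) exceeds $6/g$. Otherwise $\nu(\Delta)=0$ and (3.6) is at least $2\mathcal F^*-w$. In both cases (3.2) gives (3.5).

For (c), let $(u,v]$ be the run of the cell $0$, which lies in $[-Q/2,Q/2]$ by (a). If $v<4r$, reversing $(-\epsilon,v]$ lowers $\Phi$ by at most $w$, by (3.6) and (3.2). This contradicts $|G(0)|>w$. If $u>-4r$, use $(u,0]$ instead. ∎

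## 4 The block spin representation and the two phases

We use the tolerances $\zeta=N^{-1/20}$ and $z=g^{-1/4}$, and an even integer $R\in[N^{1/8},2N^{1/8}]$. They satisfy
$$R^{-1/2}+RN^{-1/5}\ll\zeta\ll1/g\ll z^2,\qquad \delta\ll z\ll\zeta_4,\qquad R\gamma\ll\epsilon.\tag{4.1}$$

Let $\Omega_3$ be the event that, within $[-QN^2,QN^2]$,
$$\Big|\sum_{i\in\Lambda}h_i\Big|\le\sqrt{|\Lambda|}\log N\quad\text{for all intervals }\Lambda,\tag{4.2}$$
$$\sum_{A(x)\subset\Lambda}|S(x)|\le z|\Lambda|\quad\text{for all }\Lambda=((j-1)\delta N,j\delta N].\tag{4.3}$$
The sum in (4.3) is the maximum of $2^{|\Lambda|/n}$ sums of $|\Lambda|$ independent signs. Since $1/n\ll z^2$, (2.7) gives $\mathbb P[\Omega_3^c]\le1/N$.

The *unit blocks* are $B_\ell=((\ell-1)N,\ell N]\cap\mathbb Z$. A *segment* is a union of consecutive unit blocks inside $[-QN^2,QN^2]$.

**Definition.** For $s=\pm1$ and $\xi>0$, we say that $\sigma$ is *$(s,\xi)$-flat* on a segment $\Lambda$ if
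$$\gamma\Big|\sum_{i\in\Delta}(\sigma_i-s\tilde m)\Big|\le\xi\quad\text{for every interval }\Delta\subset\Lambda\text{ with at most }N+1\text{ sites}.$$
A unit block is *$s$-good* if $\sigma$ is $(s,\zeta)$-flat on it, and *good* if it is $s$-good for some $s$.

For a real sequence $u$ that is constant near each of $\pm\infty$, put
$$E(u)=\frac14\sum_{i,j}J_\gamma(i-j)(u_i-u_j)^2=\frac12\sum_iu_i\big[(1+\gamma)u_i-(J_\gamma*u)_i\big].\tag{4.4}$$
Let $\sigma_\Lambda^{ss'}$ be the sequence equal to $\sigma$ on $\Lambda$, to $s\tilde m$ on its left and to $s'\tilde m$ on its right. For a set $\mathcal A$ of configurations in $\Lambda$, put
$$Z_\Lambda^{ss'}(\mathcal A)=\sum_{\sigma\in\mathcal A}\exp\Big\{-\beta E(\sigma_\Lambda^{ss'})+\beta\theta\sum_{i\in\Lambda}h_i\sigma_i\Big\}.$$
We omit $\mathcal A$ when there is no constraint. We write $Z_\Lambda^s(\xi)$ for $Z_\Lambda^{ss}$ restricted to $(s,\xi)$-flat configurations.

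**Lemma 4.1.** *(i) Condition $\mu$ on the spins outside a segment $\Lambda$. If the blocks adjacent to $\Lambda$ on the left and right are $s$-good and $s'$-good, the conditional probability of $\mathcal A$ is at most $e^{2\beta\zeta N}Z_\Lambda^{ss'}(\mathcal A)/Z_\Lambda^{ss'}$. For arbitrary outside spins, this holds with $1$ in place of $\zeta$.*

*(ii) Let $\Lambda$ be the union of consecutive segments $\Lambda_1,\Lambda_2,\Lambda_3$. If the first and last blocks of $\Lambda_2$ are $s''$-good, then*
$$E(\sigma_\Lambda^{ss'})=E(\sigma_{\Lambda_1}^{ss''})+E(\sigma_{\Lambda_2}^{s''s''})+E(\sigma_{\Lambda_3}^{s''s'})+O(\zeta N).$$

*Proof.* (i) Replacing the outside spins by $s\tilde m$ and $s'\tilde m$ changes the field on $N/2$ sites at each end of $\Lambda$. The change is at most $\zeta$ per site in the first case, and at most $1$ in general.

(ii) Subtract $s''\tilde m$ from the three sequences on the right, and call the results $u_1,u_2,u_3$. Their supports are disjoint, and those of $u_1$ and $u_3$ do not interact. The error is thus $-\langle u_1+u_3,J_\gamma*u_2\rangle$. Outside $\Lambda_2$, the sequence $J_\gamma*u_2$ is bounded by $\zeta$ and is nonzero on at most $N$ sites. ∎

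Let $b$ be a power of $2$ in $[\sqrt N,2\sqrt N)$. Let $m_\sigma$ be the macroscopic profile obtained by averaging $\sigma_\Lambda^{ss'}$ over the blocks $((j-1)b,jb]$. For an interval $\Delta\subset\Lambda$ with at most $N+1$ sites,
$$\gamma\Big|\sum_{i\in\Delta}(\sigma_i-s\tilde m)\Big|\le\sqrt{1+\gamma}\,\|m_\sigma-s\tilde m\|_{L^2(\gamma\Delta)}+4b\gamma,\qquad s=\pm1.\tag{4.5}$$

**Lemma 4.2.** *Let $c_*=-\beta(f(\tilde m)+\frac12)$. On $\Omega_3$, for every segment $\Lambda$ of at most $3R$ unit blocks and every nonempty $\mathcal A$,*
$$\log Z_\Lambda^{ss'}(\mathcal A)\le c_*|\Lambda|-\beta N\min_{\sigma\in\mathcal A}\mathcal F(m_\sigma)+O(\zeta N).$$
*Without constraint, equality holds.*

*Proof.* Fix an attainable profile $m$. If $m_\sigma=m$, then $(J_\gamma*\sigma_\Lambda^{ss'})_i=(J*m)(t)+O(b/N)$ whenever $\gamma i$ and $t$ lie in the same $b$-block. By (4.4),
$$E(\sigma_\Lambda^{ss'})+N\int_{\gamma\Lambda}\psi(m)=N\mathcal F(m)+|\Lambda|\big(f(\tilde m)+\tfrac12\big)+O(|\Lambda|b/N).$$

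Now consider one $b$-block, with magnetization $m$, and suppose first that $\sum h_i=0$ on it. Sum over the magnetizations $m_1,m_2$ of the sites with $h_i=1$ and $h_i=-1$. The bounds
$$\frac{e^{-k\mathcal I(y)}}{k+1}\le\binom k{k(1+y)/2}\le e^{-k\mathcal I(y)}$$
and the Hölder continuity of $\mathcal I$ give
$$\log\sum_\sigma e^{\beta\theta\sum h_i\sigma_i}=-\beta b\,\psi(m)+O(\sqrt b).$$
A general field can be balanced by reversing $|\sum h_i|/2$ of its values. By (4.2), this adds an error $O(\sqrt b\log N)$.

Finally, there are at most $(b+1)^{|\Lambda|/b}$ profiles. All the errors together are $O(|\Lambda|N^{-1/5})$, which is $O(\zeta N)$ by (4.1). ∎

The next lemma is proved in Section 6.

**Lemma 4.3.** *(i) If $m=s\tilde m$ near $+\infty$, then $\mathcal F(m)\ge c\min\{1,\|m-s\tilde m\|_2^2\}$. In particular $\mathcal F^*>0$.*

*(ii) If $\mathcal F(m)\le4$, then among any $R/2$ consecutive intervals $(\ell-1,\ell]$ there is one on which $\|m-s\tilde m\|_{L^2}\le\zeta/2$ for some sign $s$.*

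*(iii) If $\Lambda$ has between $R$ and $3R$ unit blocks, then $\min_\sigma\mathcal F(m_\sigma)=\mathcal F^*\mathbf 1_{\{s\ne s'\}}+O(\zeta)$.*

By Lemma 4.2 and (iii), on $\Omega_3$ every segment of between $R$ and $3R$ unit blocks satisfies
$$\log Z_\Lambda^{ss'}=c_*|\Lambda|-\beta N\mathcal F^*\mathbf 1_{\{s\ne s'\}}+O(\zeta N).\tag{4.6}$$

Long segments are handled by the following comparison of the phases, proved in Section 7.

**Proposition 4.4.** *There is an event $\Omega_4$ with $\mathbb P[\Omega_4^c]\le1/N$ such that, on $\Omega_3\cap\Omega_4$, for all segments $\Lambda$ and $s=\pm1$,*
$$Z_\Lambda^{-s}(2z)\le Z_\Lambda^s(\zeta)\exp\big\{-\beta N[sW(\gamma^2\Lambda)-1/g]\big\}.$$

## 5 Proof of the Theorem

Set $\Omega_{\gamma,\delta^*}=\Omega_1\cap\Omega_2\cap\Omega_3\cap\Omega_4$. Its complement has probability at most $g^{-4}+\frac12g^{-1/4}+2/N\le g^{-1/4}$. The theorem will follow from the next statement.

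**Proposition 5.1.** *On $\Omega_{\gamma,\delta^*}$, the following event has $\mu$-probability at least $1-e^{-\beta N/g}$: for every run $(u,v]\subset[-Q/2,Q/2]$, the variable $\eta^{\delta,\zeta_4}(\ell)$ equals the sign of the run whenever $\gamma\ell\in(u+3r,v-3r]$.*

*Proof.* We discard four kinds of events, each of probability at most $e^{-2\beta N/g}$. There are at most $N^6$ such events, so their union has probability at most $e^{-\beta N/g}$.

**Step 1: no good block.** Discard the event that a given segment of $R$ unit blocks contains no good block. On this event $\mathcal F(m_\sigma)>4$, by Lemma 4.3(ii) and (4.5). Lemmas 4.1(i) and 4.2, with (4.6), bound its probability by $\exp\{2\beta N-4\beta N+O(\zeta N)\}$.

**Step 2: a fluctuation inside a phase.** Let $\Lambda$ have between $R$ and $3R$ unit blocks. Discard the event that both adjacent blocks are $s$-good while $\sigma$ is not $(s,z)$-flat on $\Lambda$. On this event $\mathcal F(m_\sigma)\ge cz^2$, by (4.5) and Lemma 4.3(i). The same estimates bound its probability by $\exp\{-c\beta z^2N+O(\zeta N)\}$, which suffices by (4.1).

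**Step 3: an unfavorable droplet.** Take signs $s,s_-,s_+$ and consecutive segments $\Lambda_1,\Lambda_2,\Lambda_3$, where $\Lambda_1$ and $\Lambda_3$ have between $R$ and $3R$ unit blocks. Let $\mathcal D$ be the event that:

- the block preceding $\Lambda_1$ is $s_-$-good, and the block following $\Lambda_3$ is $s_+$-good;
- $\sigma$ is $(-s,2z)$-flat on $\Lambda_2$, and the first and last blocks of $\Lambda_2$ are $(-s)$-good.

Apply Lemma 4.1(i) to $\Lambda_1\cup\Lambda_2\cup\Lambda_3$. In the denominator keep only the configurations that are $(s,\zeta)$-flat on $\Lambda_2$. Then apply Lemma 4.1(ii) to the numerator and the denominator. This gives
$$\mu[\mathcal D]\le e^{O(\zeta N)}\,\frac{Z_{\Lambda_1}^{s_-,-s}}{Z_{\Lambda_1}^{s_-,s}}\cdot\frac{Z_{\Lambda_2}^{-s}(2z)}{Z_{\Lambda_2}^{s}(\zeta)}\cdot\frac{Z_{\Lambda_3}^{-s,s_+}}{Z_{\Lambda_3}^{s,s_+}}.$$
By (4.6) and Proposition 4.4,
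$$\mu[\mathcal D]\le\exp\big\{-\beta N[\,s(s_-+s_+)\mathcal F^*+sW(\gamma^2\Lambda_2)-2/g\,]\big\}.$$
We discard $\mathcal D$ whenever
$$s(s_-+s_+)\mathcal F^*+sW(\gamma^2\Lambda_2)\ge4/g.\tag{5.1}$$

**Step 4: flat, but with the wrong block spins.** Discard the event that $\sigma$ is $(s,2z)$-flat on $B_{\ell-1}\cup B_\ell\cup B_{\ell+1}$ while $\eta^{\delta,\zeta_4}(\ell)\ne s$. To estimate it, take $s=1$; the other case is the same with $Tm_\beta$.

Let $\Lambda\subset B_\ell$ be one of the intervals of $\delta N$ sites in the definition of $\eta^{\delta,\zeta_4}$. Condition on spins outside $\Lambda$ that are compatible with flatness. Whatever the spins inside $\Lambda$ are, the field $\sum_{j\ne i}J_\gamma(i-j)\sigma_j$ at $i\in\Lambda$ is within $2z+2\delta+2\gamma\le3z$ of $\tilde m$. The conditional mean of $\sigma_i$ given all other spins is therefore within $3\beta z$ of $\pi_i=\tanh\beta(\tilde m+\theta h_i)$.

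Except on the sets $D(x)$, we have $\pi_i=m_{\beta,1}$ on $B^+(x)$ and $\pi_i=m_{\beta,2}$ on $B^-(x)$. So (4.3) gives
$$\frac n{|\Lambda|}\sum_{A(x)\subset\Lambda}\|m^{\delta^*}(x,\sigma)-m_\beta\|_1\le2z+\frac2{|\Lambda|}\max_\varepsilon\sum_{i\in\Lambda}\varepsilon_i(\sigma_i-\pi_i),$$
where $\varepsilon$ ranges over the $4^{|\Lambda|/n}$ choices of signs that are constant on each $B^\pm(x)$. Apply (2.8) with $y=\zeta_4|\Lambda|/4$. Since $z\ll\zeta_4$, the left side exceeds $\zeta_4$ with probability at most
$$4^{|\Lambda|/n}e^{-\zeta_4^2|\Lambda|/32}\le e^{-cNg^{-5/6}}.$$
This suffices, also after summing over the $1/\delta$ choices of $\Lambda$.

**Step 5: conclusion.** Let $\sigma$ lie outside all the discarded events. The $k$-th *window* is the union of the $B_\ell$ with $2kR<\ell\le(2k+1)R$. By Step 1, each window in $[-QN^2,QN^2]$ contains a good block. Call the first one $B(k)$, and its sign $s_k$.

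Between $B(k)$ and $B(k+1)$ there are at least $R$ and at most $3R$ unit blocks. An interval of $N+1$ sites meets at most two unit blocks, and $z+\zeta\le2z$. Hence Step 2 gives:
$$\text{if }s_k=\dots=s_{k'},\text{ then }\sigma\text{ is }(s_k,2z)\text{-flat on the segment from }B(k)\text{ to }B(k').\tag{5.2}$$

Fix a run $(u,v]\subset[-Q/2,Q/2]$ of sign $s$, and view the windows in the Brownian scale. Suppose that a window $j$ inside $(u+2r,v-2r]$ has $s_j=-s$. Among the windows inside $(u,v]$, let $k\le j\le k'$ be the maximal string with sign $-s$. Let $\Lambda_2$ be the segment from $B(k)$ to $B(k')$, and let $\Lambda_1,\Lambda_3$ be the gaps separating it from $B(k-1)$ and $B(k'+1)$. By (5.2), the event $\mathcal D$ of Step 3 occurs, with $s_-=s_{k-1}$ and $s_+=s_{k'+1}$.

Put $\Delta=\gamma^2\Lambda_2$. If $s_-=-s$, maximality forces $k$ to be the first window in the run. Then $\Delta$ starts within $3R\gamma<\epsilon$ of $u$, so $\bar\Delta$ starts at $u$. Likewise, if $s_+=-s$, then $\bar\Delta$ ends at $v$. Consequently
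$$s(s_-+s_+)\ge2(1-\nu(\Delta)),$$
and (3.5) implies (5.1). Thus $\mathcal D$ was discarded, a contradiction.

All windows inside $(u+2r,v-2r]$ therefore have sign $s$. Since $R\gamma\ll r$, (5.2) and Step 4 give $\eta^{\delta,\zeta_4}(\ell)=s$ whenever $\gamma\ell\in(u+3r,v-3r]$. ∎

**Proof of Theorem 2.1.** Take $(I,\tau)$ from (3.3) and work on $\Omega_{\gamma,\delta^*}$. By Proposition 3.4, we have $0\in I$, and the run $(u,v]$ and its two neighbors lie in $[-Q/2,Q/2]$ and are longer than $10r$. By the same proposition and (3.2), $\tau Y(\gamma I)\ge2\mathcal F^*-2w>0$. This identifies $\tau$, and it also gives $|W(\gamma I)|\ge\mathcal F^*$.

Proposition 5.1 for the run $(u,v]$ is (2.4). For $I'$ as in (2.5), the interval $\gamma I'$ extends beyond $\gamma I$ by at least $\rho>7r$ on one side. It thus contains $(v+3r,v+4r]$ or $(u-4r,u-3r]$. Proposition 5.1 for the neighboring run, whose sign is $-\tau$, gives (2.5).

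If $\gamma|I|>x$, then $\gamma I$ contains $(0,x/2]$ or $(-x/2,0]$. By Proposition 3.4(a), $\tau W\ge-3\mathcal F^*$ on each of the $\lfloor x/2\rfloor$ intervals $(j,j+1]$ on that side. There are two sides and two signs, so by (3.1) the probability is at most $4(1-p)^{\lfloor x/2\rfloor}$. This gives the first bound in (2.6) for $x\ge2$, and that bound is trivial for $x<2$.

If $\gamma|I|<x$, then $|W|\ge\mathcal F^*/2$ on one of the two parts into which the origin cuts $\gamma I$. By (2.7), this has probability at most $4e^{-y}$ with $y=(\mathcal F^*)^2/(8xV^2)$. Since $\min\{1,4e^{-y}\}\le2e^{-y/2}$, the second bound in (2.6) follows. ∎

## 6 Functional

**Proof of Lemma 4.3.** Put $\phi=J*m$ and $e=(m-\phi)^2+(|\phi|-\tilde m)^2$. Jensen's inequality gives $\int(m-\phi)^2\le4\mathcal F(m)$. Together with (2.2), this yields
$$\int e\le C\mathcal F(m).\tag{6.1}$$

Let $\Delta$ be an interval of length at least $1$, possibly $\mathbb R$. The function $\phi$ is $2$-Lipschitz. If it vanishes somewhere in $\Delta$, then $|\phi|\le\tilde m/2$ on a subinterval of length $\tilde m/4$, so $\int_\Delta e\ge\tilde m^3/16$. If it does not vanish, it has a constant sign $s$ on $\Delta$, and $(m-s\tilde m)^2\le2e$ there. Thus
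$$\int_\Delta e<\frac{\tilde m^3}{16}\quad\Longrightarrow\quad\min_{s=\pm1}\int_\Delta(m-s\tilde m)^2\le2\int_\Delta e.\tag{6.2}$$

Taking $\Delta=\mathbb R$ proves (i). For (ii), by (6.1) one of the $R/2$ intervals has $\int e\le C/R\ll\zeta^2$, and we apply (6.2).

In (iii), the lower bound is the definition of $\mathcal F^*$, up to reflection. For the upper bound, we first find a profile with the right values outside $\gamma\Lambda$ and with $\mathcal F\le\mathcal F^*\mathbf 1_{\{s\ne s'\}}+O(\zeta)$. If $s=s'$, the constant profile will do. Otherwise we may assume $s=-1$, $s'=1$. Take a profile $m$ admissible for $\mathcal F^*$ with $\mathcal F(m)\le\mathcal F^*+\zeta$. Partition $\mathbb R$ into intervals of length $R/2$, and choose in each a unit interval and a sign as in (ii).

The signs are $-$ far to the left and $+$ far to the right. Hence two consecutive chosen intervals $U_-<U_+$ have signs $-$ and $+$. Replace $m$ by $-\tilde m$ to the left of $U_-$ and by $\tilde m$ to the right of $U_+$. The only terms of $\mathcal F$ that can increase are the interactions across the two cuts, and these are now at most
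$$\frac12\int_{U_-}(m+\tilde m)^2+\frac12\int_{U_+}(m-\tilde m)^2\le\zeta^2.$$
After a translation, the new profile has the required values outside $\gamma\Lambda$.

It remains to discretize. Write
$$\mathcal F(m)=\int\big[\psi(m)-\tfrac12m\,(J*m)-f(\tilde m)\big].$$
Averaging $m$ over the $b$-blocks does not increase the integral of the convex function $\psi$, and it changes the quadratic term by $O(Rb/N)$. Rounding to attainable values costs $O(Rb^{-1/2})$, by Hölder continuity. Both errors are $O(\zeta)$. ∎

## 7 Appendix: The Lipschitz extension

**Proof of Proposition 4.4.** Fix a segment $\Lambda$ and a tolerance $\xi\in[\zeta,2z]$. Let $K_\xi$ be the set of $(+,\xi)$-flat configurations in $\Lambda$. It does not depend on $h$. It is nonempty, because the spins can be chosen successively so as to keep the partial sums of $\sigma_i-\tilde m$ in $[-2,2]$.

**Step 1: the extension.** Put $v=(\sigma-\tilde m)\mathbf 1_\Lambda$. By (4.4) and $\sigma_i^2=1$,
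$$U(\sigma):=-E(\sigma_\Lambda^{++})-\tilde m\sum_{i\in\Lambda}\sigma_i=\gamma\tilde m\sum_{i\in\Lambda}\sigma_i+\frac12\langle v,J_\gamma*v\rangle+\text{const}.$$
On $K_\xi$ we have $\|J_\gamma*v\|_\infty\le\xi$. Since
$$\langle v,J_\gamma*v\rangle-\langle v',J_\gamma*v'\rangle=\langle\sigma-\sigma',J_\gamma*(v+v')\rangle,$$
the function $U$ is $(\xi+\gamma)$-Lipschitz on $K_\xi$ for the $\ell^1$ norm. Therefore
$$\widehat U(\sigma)=\min_{\sigma'\in K_\xi}\big\{U(\sigma')+(\xi+\gamma)\|\sigma-\sigma'\|_1\big\}$$
agrees with $U$ on $K_\xi$ and is $(\xi+\gamma)$-Lipschitz on all of $\{-1,1\}^\Lambda$. Define
$$\widehat Z_\xi(h)=\sum_{\sigma\in\{-1,1\}^\Lambda}\exp\Big\{\beta\sum_{i\in\Lambda}(\tilde m+\theta h_i)\sigma_i+\beta\widehat U(\sigma)\Big\},$$
and let $\widehat\mu$ be the associated probability. The part of this sum over $K_\xi$ is $Z_\Lambda^+(\xi)$.

Given the other spins, the weight of $\sigma_i$ under $\widehat\mu$ is proportional to
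$$\exp\{\beta(\tilde m+\theta h_i+y_i)\sigma_i\},\qquad|y_i|\le\xi+\gamma,\tag{7.1}$$
where $y_i=\frac12\big[\widehat U|_{\sigma_i=1}-\widehat U|_{\sigma_i=-1}\big]$ does not depend on $h$.

**Step 2: the extension hardly changes the partition function.** Work on $\Omega_3$. By (2.2), we can fix constants with $q'(\tilde m)<\lambda_0<\lambda<1$. By (7.1), the conditional mean of $\sigma_i$ lies between the two numbers
$$\pi_i^\pm=\tanh\beta\big(\tilde m\pm(\xi+\gamma)+\theta h_i\big)=q\big(\tilde m\pm(\xi+\gamma)\big)+c^\pm h_i,$$
where $|c^\pm|\le1$. Recall that $q(\tilde m)=\tilde m$ and $N^{-1/2}\log N\ll\xi\ll1$. So (4.2) gives, for every interval $\Delta\subset\Lambda$ with at most $N+1$ sites,
$$\gamma\Big|\sum_{i\in\Delta}(\pi_i^\pm-\tilde m)\Big|\le\big(q'(\tilde m)+o(1)\big)\xi\le\lambda_0\xi.$$
Apply (2.8) with $y=(\lambda-\lambda_0)\xi N$, for both signs and all such $\Delta$. We get $\widehat\mu[K_{\lambda\xi}^c]\le N^5e^{-c\zeta^2N}\le1/N$, which means that
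$$(1-1/N)\,\widehat Z_\xi\le Z_\Lambda^+(\lambda\xi)\le Z_\Lambda^+(\xi)\le\widehat Z_\xi.\tag{7.2}$$

Starting from $\xi=2z$, we reach a tolerance below $\zeta$ after $O(\log N)$ applications of (7.2). Hence $Z_\Lambda^+(2z)\le2Z_\Lambda^+(\zeta)$. Using (7.2) once more at $\xi=\zeta$,
$$\tfrac12\widehat Z_\zeta(h)\le Z_\Lambda^+(\zeta)\le Z_\Lambda^+(2z)\le2\widehat Z_\zeta(h).\tag{7.3}$$
Condition (4.2) is invariant under $h\to-h$. Reversing all the spins therefore gives the same bounds for $Z_\Lambda^-$, with $\widehat Z_\zeta(-h)$.

**Step 3: concentration.** Now let $h$ be arbitrary. Summing first over $\sigma_i$, we see from (7.1) that changing $h_i$ from $-1$ to $1$ multiplies $\widehat Z_\zeta(h)$ by a weighted average of the ratios
$$\frac{\cosh\beta(\tilde m+\theta+y_i)}{\cosh\beta(\tilde m-\theta+y_i)},\qquad|y_i|\le2\zeta.$$
Their logarithms are within $4\beta\zeta$ of $\beta V$. Consequently
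$$\Psi_\Lambda(h)=\log\widehat Z_\zeta(h)-\log\widehat Z_\zeta(-h)-\beta V\sum_{i\in\Lambda}h_i$$
changes by at most $8\beta\zeta$ when one $h_i$ is reversed. It is odd in $h$, so its mean is zero. Since $|\Lambda|\le3QN^2$ and $Q\le g\le N^{1/38}$, McDiarmid's inequality gives
$$\mathbb P\Big[|\Psi_\Lambda|>\frac{\beta N}{2g}\Big]\le2\exp\Big\{-\frac1{384\,\zeta^2g^2Q}\Big\}\le2\exp\{-cN^{1/50}\}.$$

Let $\Omega_4$ be the event that $|\Psi_\Lambda|\le\beta N/(2g)$ for all segments. There are at most $N^3$ segments, so $\mathbb P[\Omega_4^c]\le1/N$. On $\Omega_3\cap\Omega_4$, (7.3) and its counterpart for $Z_\Lambda^-$ give
$$\log\frac{Z_\Lambda^{-s}(2z)}{Z_\Lambda^s(\zeta)}\le\log4-s\beta V\sum_{i\in\Lambda}h_i-s\Psi_\Lambda\le-\beta N\big[sW(\gamma^2\Lambda)-1/g\big].\qquad∎$$
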